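\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\rot}{rot}

\title{Sums of squares and the graph isomorphism game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

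\begin{abstract}
Brannan, Chirvasitu, Eifler, Harris, Paulsen, Su and Wasilewski showed that the $*$-algebra of quantum isomorphisms between two quantum graphs has a faithful state whenever it is non-zero. For classical graphs, an algebraic quantum isomorphism therefore yields a perfect quantum commuting strategy for the graph isomorphism game. We give a short proof by finite-dimensional linear algebra. The state is defined by orthogonal projections, and one identity expresses its value on $aa^*$ as a sum of squares. The argument uses no quantum groups, Haar states, planar graphs or semidefinite hierarchies. We then recover the accompanying results on bigalois extensions and monoidal equivalence, including the converse theorem.
\end{abstract}

\section{Introduction}

In a non-local game, two players who cannot communicate try to give compatible answers to a referee. The \emph{graph isomorphism game} of \cite{AMRSSV} is designed so that classical players can always win exactly when two given graphs $X$ and $Y$ are isomorphic. Players who share entanglement can win for some non-isomorphic pairs too. The rules of the game define a $*$-algebra $\cA(Iso(X,Y))$, and perfect quantum commuting strategies come from its tracial states \cite{HMPS}. For a general game, the corresponding algebra can be non-zero without having any state \cite{HMPS}. The main theorem of \cite{BCE} rules this out for the isomorphism game.

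\begin{theoremN}
For classical graphs $X$ and $Y$, the algebra $\cA(Iso(X,Y))$ is non-zero if and only if the graph isomorphism game has a perfect quantum commuting strategy.
\end{theoremN}

This is a special case of a result on \emph{quantum graphs}. Here the game algebra is replaced by an algebra $\cO(G_Y,G_X)$ linking the quantum automorphism groups $G_X$ and $G_Y$. The full statement combines Theorems 4.5, 4.7 and 4.11 and Corollary 4.8 of \cite{BCE}.

\begin{theoremN}
Let $X$ and $Y$ be quantum graphs with $\cO(G_Y,G_X)\neq0$.
\begin{enumerate}
\item The algebra $\cO(G_Y,G_X)$ has a faithful state $\omega$ and a faithful $*$-representation by bounded operators. If $X$ and $Y$ carry tracial states, in particular if they are classical, then $\omega$ is a trace.
\item It is an $\cO(G_Y)$-$\cO(G_X)$-bigalois extension, $\omega$ is bi-invariant, and $G_X$ and $G_Y$ are monoidally equivalent. The state $\omega$ is a trace exactly when $G_X$ and $G_Y$ are both of Kac type.
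\end{enumerate}
Conversely, if $X$ is a quantum graph, then every compact quantum group monoidally equivalent to $G_X$ is isomorphic to $G_Y$ for some quantum graph $Y$ with $\cO(G_Y,G_X)\neq0$.
\end{theoremN}

The purpose of this paper is to give a simpler proof of both theorems. The difficulty lies in producing a \emph{positive} functional, and we do this in two steps. Let $U$ be the unitary matrix of generators and $U_k$ its $k$-th tensor power.
\begin{itemize}
\item For certain vectors $\xi$ the column $U_k\xi$ has scalar entries, which determines $\omega(U_k\xi)$. We put $\omega(U_k\xi)=0$ on their orthogonal complement. This respects the relations because $U$ is unitary (Lemma \ref{le.functional}).
\item Write $a=\Tr(c^*U_k)$ with the scalar matrix $c$ of \emph{least norm}. Minimality makes $c$ an intertwiner, and a two-line computation gives
\[
\omega(aa^*)=\sum_r\|cT_rQ^{1/2}\|_2^2,
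\]
where $Q$ is positive and invertible and the $T_r$ span a unital matrix algebra (Proposition \ref{pr.sos}). Positivity and faithfulness follow together.
\end{itemize}

The proof in \cite{BCE} runs in the opposite order. It builds a cogroupoid, obtains a bigalois extension from \cite{Bi14}, and then draws on the theory of such extensions over compact quantum groups. Existence of the state comes from \cite[Proposition 6.2.6]{Bi99}, and faithfulness and traciality from \cite{Bi99,BDV,De07}.

Other routes are available for classical graphs. Lupini, Man\v{c}inska and Roberson \cite{LMR} had already passed from C$^*$-representations to traces. In the spirit of their work, one can obtain a trace for connected graphs by cutting down the Haar state of $G_{X\sqcup Y}$. To start from a merely non-zero algebra, however, one needs that state to be faithful on the universal $*$-algebra \cite{DK}, and this is the case of two equal graphs in the theorem above. One can also go through the characterization of quantum isomorphism by planar homomorphism counts \cite{MR}, as Rollier and Vaes do for connected locally finite graphs \cite{RV}. The most elementary earlier approach that we know is due to Kar, Roberson, Seppelt and Zeman \cite{KRSZ}, who prove that characterization without quantum groups. Their argument, which is for classical graphs, uses graph classes attached to the levels of the NPA hierarchy, completely positive maps and their Choi matrices, and convergence of the hierarchy. The two steps above need none of these tools, and they apply unchanged to quantum graphs with non-tracial states.

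Several of our ingredients are borrowed. Presenting an algebra linearly by intertwining relations is the starting point of Tannakian reconstruction; see \cite{Wo88}, \cite[\S2.3]{Bi99} and \cite{Mal}. The formula that we take as the definition of $\omega$ is the familiar description of the invariant state \cite{BDV,NT}, which for the Haar state underlies the Weingarten calculus \cite{BC}. Moments of degree $2k$ are viewed as a map between matrix algebras in \cite{KRSZ}, as they are here. What we contribute is the direct verification that this formula defines a faithful state. The sum-of-squares identity replaces the Schur orthogonality relations, and it requires neither a decomposition into irreducibles nor any previously constructed state.

Section \ref{se.prel} contains the definitions and rewrites the defining relations. Section \ref{se.states} proves the first theorem and part 1 of the second, without relying on any outside result. Section \ref{se.bigal}, the only one in which quantum groups appear, derives the remaining assertions.

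\section{Preliminaries}\label{se.prel}

\subsection{Some notation}

Algebras are complex and unital, and inner products are linear in the second variable. A \emph{faithful state} on a $*$-algebra is a linear functional with $\omega(1)=1$ and $\omega(aa^*)>0$ for all $a\neq0$. We write $\iota$ for identity maps and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

Let $H,K$ be finite-dimensional Hilbert spaces and $\cB$ a $*$-algebra. We treat elements of $B(H,K)\otimes\cB$ as matrices over $\cB$, call those in $B(H,K)\otimes1$ \emph{scalar}, and regard vectors as columns. Linear maps on $\cB$ are applied entry by entry. The Kronecker product $U\otimes U'=(U\otimes\iota)(\iota\otimes U')$ has entries $u_{ij}u'_{i'j'}$, and it is unitary if $U$ and $U'$ are. We abbreviate
\[
H_k=H^{\otimes k},\qquad U_k=U^{\otimes k},\qquad H_0=\bC,\qquad U_0=1.
\]

\subsection{Quantum graphs and their quantum isomorphisms}

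Let $\cO(X)$ be a finite-dimensional C$^*$-algebra with a faithful state $\psi$. We denote its involution by $\sharp$, keeping $*$ for adjoints. Let $H=L^2(X)$ be $\cO(X)$ with the inner product $\psi(x^\sharp y)$, and let $(e_i)$ be an orthonormal basis. Write $m:H_2\to H$ for the product and $\eta:\bC\to H$ for the unit, and put $R=m^*\eta$. Then
\[
R^*(x\otimes y)=\psi(xy),\qquad R=\sum_i e_i\otimes e_i^\sharp .
\]
The next two definitions are those of \cite{BCE}, which builds on \cite{MRV}.

\begin{definition}
A \emph{quantum graph} is a triple $X=(\cO(X),\psi,A)$ in which $mm^*=\delta^2\iota$ for some $\delta>0$, and $A\in B(H)$ is self-adjoint with
\[
m(A\otimes A)m^*=\delta^2A,\qquad (\iota\otimes R^*)(\iota\otimes A\otimes\iota)(R\otimes\iota)=A,\qquad m(A\otimes\iota)m^*=\delta^2\iota .
\]
\end{definition}

A classical graph gives an example: take the functions on its vertices, the uniform measure, and the adjacency matrix plus the identity. In general, the middle axiom says that $\langle y,Ax\rangle=\psi(A(y^\sharp)x)$. Since $A=A^*$, it follows that $A$ commutes with $\sharp$.

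From now on $X$ and $Y$ are quantum graphs, $H=L^2(X)$ and $K=L^2(Y)$. Subscripts $X$ and $Y$ distinguish their structure maps.

\begin{definition}\label{def.alg}
$\cA=\cO(G_Y,G_X)$ is the universal $*$-algebra generated by the entries of a unitary $U\in B(H,K)\otimes\cA$ such that $UA_X=A_YU$ and the map $\rho(x)=Ux$ is a unital $*$-homomorphism $\cO(X)\to\cO(Y)\otimes\cA$.
\end{definition}

Extend $\sharp$ to tensor powers by $(x_1\otimes\dots\otimes x_k)^\sharp=x_k^\sharp\otimes\dots\otimes x_1^\sharp$. Define a linear bijection $T\mapsto\widehat T$ from $B(H_k)$ onto $H_{2k}$ by $\xi\zeta^*\mapsto\xi\otimes\zeta^\sharp$, and likewise for $K$. For instance, $\widehat\iota=R$ when $k=1$. Let $Q$ be the positive invertible operator on $H_k$ given by $\langle\zeta',Q\zeta\rangle=\langle\zeta^\sharp,\zeta'^\sharp\rangle$. Then for $S,T\in B(H_k)$,
\begin{equation}\label{eq.bend}
\langle\widehat S,\widehat T\rangle=\Tr(QS^*T),\qquad U_{2k}\widehat T=(U_kTU_k^*)^{\wedge}.
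\end{equation}
Both identities are immediate on rank-one operators. The second uses only that $\rho$ preserves the involution, which gives $U_k\zeta^\sharp=(\sharp\otimes*)(U_k\zeta)$.

Call a map \emph{elementary} if it is one of $m,\eta,A,R,R^*$ tensored on either side with identities. Each elementary map $S$ has two versions, $S_X:H_k\to H_l$ and $S_Y:K_k\to K_l$.

\begin{lemma}\label{le.pres}
As an algebra, $\cA$ is presented by the entries of $U$ and the relations $U_lS_X=S_YU_k$ for elementary $S$. Moreover, if $Z$ is a vector space and $z_k\in B(H_k,K_k)\otimes Z$, $k\ge0$, satisfy
\[
z_lS_X=S_Yz_k\qquad\text{for all elementary } S,
\]
then there is a linear map $f:\cA\to Z$ with $f(U_k)=z_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $\cF$ be the free algebra on the entries of $U$. In bases of $H$ and $K$ consisting of $\sharp$-fixed vectors, $\rho$ preserves the involution exactly when these entries are self-adjoint. Give $\cF$ this involution. The remaining requirements of Definition \ref{def.alg} are
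\[
Um_X=m_YU_2,\qquad U\eta_X=\eta_Y,\qquad UA_X=A_YU,\qquad UU^*=1,\qquad U^*U=1 .
\]
The entries of each of these relations span a $*$-closed subspace of $\cF$. This is clear for the last two, and for the first three it holds because $\rho$, $A_X$ and $A_Y$ preserve the involutions. So $\cA=\cF/J$, where $J$ is the ideal they generate.

By \eqref{eq.bend}, the fourth relation is $U_2R_X=R_Y$. The fifth is $R_X^*=R_Y^*U_2$, because $(Ux)^*(Uy)=R_Y^*U_2(x^\sharp\otimes y)$. Multiplying a relation by monomials on both sides amounts to tensoring it with powers of $U$. Hence $J$ is the linear span of the entries of $U_lS_X-S_YU_k$ for elementary $S$. Finally, the entries of the $U_k$ form a basis of $\cF$, so $U_k\mapsto z_k$ defines a linear map on $\cF$, and this map vanishes on $J$.
\end{proof}

\subsection{The graph isomorphism game}

Let $X$ and $Y$ be classical graphs, and let $\rel$ record whether two vertices are equal, adjacent, or neither. Each player is given a vertex of $X\sqcup Y$ and must reply with a vertex of the other graph. The players then hold pairs $(x,y)$ and $(x',y')$ in $X\times Y$, and they win if $\rel(x,x')=\rel(y,y')$. (When the two questions come from different graphs, \cite{BCE} tests only that $x=x'\Leftrightarrow y=y'$. What follows is valid for either convention.)

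The $*$-algebra $\cA(Iso(X,Y))$ is generated by self-adjoint idempotents $e_{s,a}$, for $s,a\in X\sqcup Y$. Its relations are $\sum_ae_{s,a}=1$, and $e_{s,a}e_{t,b}=0$ whenever the answers $a,b$ lose on the questions $s,t$. A \emph{perfect quantum commuting strategy} consists of a unit vector $\xi$ in a Hilbert space and projection-valued measures $(E_{s,a})_a$ and $(E'_{t,b})_b$, with every $E$ commuting with every $E'$, such that $E_{s,a}E'_{t,b}\xi=0$ in all losing cases.

The following identification is routine (compare \cite{AMRSSV,BCE}); we include it for completeness.

\begin{lemma}\label{le.game}
For classical graphs, $\cA(Iso(X,Y))\cong\cO(G_Y,G_X)$.
\end{lemma}

\begin{proof}
In the game algebra, $e_{s,a}=e_{s,a}^2=0$ if $s$ and $a$ lie in the same graph. For $x\in X$ and $y\in Y$,
\[
e_{x,y}=e_{x,y}\sum_{x'}e_{y,x'}=e_{x,y}e_{y,x}=\sum_{y'}e_{x,y'}e_{y,x}=e_{y,x}.
\]
So this algebra is presented by self-adjoint idempotents $u_{yx}=e_{x,y}$ with all row and column sums equal to $1$ and with $u_{yx}u_{y'x'}=0$ whenever $\rel(x,x')\neq\rel(y,y')$.

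In $\cO(G_Y,G_X)$ write $\rho(1_x)=\sum_y1_y\otimes u_{yx}$. Then $\rho$ is a unital $*$-homomorphism exactly when each row consists of mutually orthogonal self-adjoint idempotents with sum $1$. If $|X|\ne|Y|$, both algebras vanish: sum all the entries in the first, and note that $UU^*$ has diagonal entries $|X|/|Y|$ in the second. Otherwise $U=[u_{yx}]$ in orthonormal bases. Given the row relations, $U^*U=1$ says that the columns sum to $1$. Likewise $UU^*=1$ says that the entries in each column are mutually orthogonal, as one sees on multiplying $(UU^*)_{yy'}$ on the left by $u_{yx}$. Given all these relations,
\[
(A_YU-UA_X)_{yx'}=\sum_{x,y'}\big(A_Y(y,y')-A_X(x,x')\big)u_{yx}u_{y'x'} .
\]
Multiplying by $u_{yx}$ on the left and $u_{y'x'}$ on the right isolates one term. So $A_YU=UA_X$ is equivalent to the remaining relations of the game algebra.
\end{proof}

\section{Existence of states}\label{se.states}

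We return to quantum graphs and assume that $\cA=\cO(G_Y,G_X)\neq0$. Scalar matrices over $\cA$ can then be identified with complex matrices. Put
\[
\cM(k,l)=\{S\in B(H_k,H_l):\ \theta(S):=U_lSU_k^*\text{ is scalar}\}.
\]
Equivalently, $S\in\cM(k,l)$ if $U_lS=TU_k$ for some scalar $T$, and then $\theta(S)=T$. The first description shows that these spaces are closed under composition and adjoints, and the second that they are closed under tensor products. The linear map $\theta$ preserves all three operations. For elementary $S$ we have $S_X\in\cM(k,l)$ and $\theta(S_X)=S_Y$.

Let $P_k$ be the orthogonal projection of $H_k$ onto $F_k=\cM(0,k)$, and define
\[
\Omega_k:H_k\to K_k,\qquad \Omega_k\xi=\theta(P_k\xi).
\]

\begin{lemma}\label{le.functional}
There is a linear functional $\omega$ on $\cA$ with $\omega(U_k)=\Omega_k$ for all $k$. In particular, $\omega(1)=1$.
\end{lemma}

\begin{proof}
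If $S\in\cM(k,l)$, then $SF_k\subseteq F_l$ and $S^*F_l\subseteq F_k$, so $P_lS=SP_k$. Hence $\Omega_lS\xi=\theta(SP_k\xi)=\theta(S)\Omega_k\xi$ for all $\xi$, and Lemma \ref{le.pres} applies.
\end{proof}

We now come to the key step.

\begin{proposition}\label{pr.sos}
For every non-zero $a\in\cA$ we have $\omega(aa^*)>0$.
\end{proposition}

\begin{proof}
Since $\eta_Y^*U\eta_X=1$, the entries of $U_k$ are linear combinations of those of $U_{k+1}$. So $a=\Tr(c^*U_k)$ for some $k$ and some $c\in B(H_k,K_k)$. For fixed $k$ these $c$ form an affine space. Choose its unique element of least Hilbert--Schmidt norm.

If $g$ is a unitary in the unital $*$-algebra $\cM(k,k)$, then $\theta(g)cg^*$ has the same norm as $c$. It also represents $a$, because
\[
\Tr\big(gc^*\theta(g^*)U_k\big)=\Tr(gc^*U_kg^*)=a .
\]
It is therefore equal to $c$. As the unitaries span $\cM(k,k)$,
\begin{equation}\label{eq.int}
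\theta(T)c=cT\qquad(T\in\cM(k,k)).
\end{equation}

By \eqref{eq.bend}, the map $T\mapsto\widehat T$ carries $\cM(k,k)$ onto $F_{2k}$, and $\theta(\widehat T)=\theta(T)^\wedge$. Choose a basis $(T_r)$ of $\cM(k,k)$ for which $(\widehat T_r)$ is orthonormal. Then the formula $\omega(U_{2k})=\Omega_{2k}$ reads
\[
\omega(U_kTU_k^*)=\sum_r\Tr(QT_r^*T)\,\theta(T_r)\qquad(T\in B(H_k)).
\]
If $e_{ij}$ are the matrix units of $B(H_k)$, then $aa^*=\sum_{i,j}(c^*U_ke_{ij}U_k^*c)_{ij}$. Using the last formula and then \eqref{eq.int}, we obtain
\begin{align*}
\omega(aa^*)&=\sum_r\sum_{i,j}(QT_r^*)_{ji}\,\big(c^*\theta(T_r)c\big)_{ij}
=\sum_r\Tr\big(QT_r^*c^*\theta(T_r)c\big)\\
&=\sum_r\Tr(QT_r^*c^*cT_r)=\sum_r\|cT_rQ^{1/2}\|_2^2 .
\end{align*}
This is positive, since $c\neq0$, $Q$ is invertible, and the identity lies in the span of the $T_r$.
\end{proof}

\begin{theorem}\label{th.state}
If $\cO(G_Y,G_X)\ne0$, then $\omega$ is a faithful state, and $\cO(G_Y,G_X)$ has a faithful $*$-representation by bounded operators. If $\psi_X$ and $\psi_Y$ are tracial, then so is $\omega$.
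\end{theorem}

\begin{proof}
By Lemma \ref{le.functional} and Proposition \ref{pr.sos}, $\omega$ is a faithful state, so $\omega(a^*b)$ is an inner product on $\cA$. In orthonormal bases $\sum_iu_{ij}^*u_{ij}=1$, whence $\|u_{ij}a\|\le\|a\|$. Left multiplication thus extends to a faithful $*$-representation on the completion.

For $k\ge1$ let $\sigma$ be the cyclic shift $x\otimes\zeta\mapsto\zeta\otimes x$ on $H_k=H\otimes H_{k-1}$, and likewise on $K_k$. The entries of $\sigma^*U_k\sigma$ are those of $U_k$ with the first factor moved to the end. Therefore
\begin{equation}\label{eq.trace}
\omega\text{ is tracial}\iff\Omega_k\sigma=\sigma\Omega_k\text{ for all }k\geq1 .
\end{equation}
Now consider the linear map $\rot(\xi)=(R^*\otimes\iota^{\otimes k})(\iota\otimes\xi\otimes\iota)R$ on $H_k$, and its analogue on $K_k$. It is built from elementary maps, so it preserves $F_k$, and $\theta\circ\rot=\rot\circ\,\theta$ on $F_k$. Explicitly, $\rot(x\otimes\zeta)=\sum_i\psi(e_ix)\,\zeta\otimes e_i^\sharp$. That is,
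\begin{equation}\label{eq.rot}
\rot=\sigma(D\otimes\iota),\qquad\text{where } D=\sum_ie_i^\sharp(e_i^\sharp)^*\text{ is positive and invertible.}
\end{equation}
For a tracial $\psi$ the basis $(e_i^\sharp)$ is orthonormal, so $\rot=\sigma$. If both states are tracial, the unitary $\sigma$ thus preserves $F_k$ and so commutes with $P_k$. It also commutes with $\theta$, and \eqref{eq.trace} applies.
\end{proof}

For classical graphs we obtain the main theorem. The passage between traces and strategies is the usual one for synchronous games \cite{PSSTW,HMPS}.

\begin{theorem}\label{th.classical}
For classical graphs $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item $\cA(Iso(X,Y))\neq0$.
\item The graph isomorphism game has a perfect quantum commuting strategy.
\item $\cA(Iso(X,Y))$ has a unital $*$-representation on a non-zero Hilbert space.
\end{enumerate}
When they hold, $\cA(Iso(X,Y))$ has a faithful tracial state.
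\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Lemma \ref{le.game} and Theorem \ref{th.state} give a faithful trace $\omega$. Complete the algebra in the inner product $\omega(a^*b)$. Let $E_{s,a}$ and $E'_{s,a}$ be left and right multiplication by $e_{s,a}$. These are symmetric idempotents, because $\omega$ is a trace, and hence they are projections. The two families commute, and for $\xi=1$ we have $E_{s,a}E'_{t,b}\xi=e_{s,a}e_{t,b}=0$ in every losing case.

$(2)\Rightarrow(3)$. Different answers to the same question lose, so $E_{s,a}\xi=E_{s,a}E'_{s,a}\xi=E'_{s,a}\xi$. Let $L$ be the closed span of the vectors $w\xi$, where $w$ is a word in the $E'_{t,b}$. Then $L$ is invariant under every $E_{s,a}$, and $E_{s,a}E_{t,b}w\xi=wE_{s,a}E'_{t,b}\xi=0$ in every losing case. So $e_{s,a}\mapsto E_{s,a}|_L$ is a representation.

$(3)\Rightarrow(1)$ is clear.
\end{proof}

\begin{remark}
Unitarity of $U$ is what makes the spaces $\cM(k,l)$ closed under adjoints, and both steps rest on this. It has no counterpart for graph homomorphism games, where a non-zero game algebra need not have a state \cite{HMPS}.
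\end{remark}

\section{Bigalois extensions and monoidal equivalence}\label{se.bigal}

\subsection{Compact quantum groups}

We use the following basic facts about a compact quantum group $G$ \cite[Chapter 1]{NT}. Its Hopf $*$-algebra $\cO(G)$ is spanned by the entries of its finite-dimensional unitary representations. These are direct sums of irreducibles and form a C$^*$-tensor category $\Rep(G)$. The entries of the tensor powers $V_k$ of one representation span $\cO(G)$ exactly when every irreducible occurs in some $V_k$. The Haar state sends a unitary representation to the orthogonal projection onto its fixed vectors. One says that $G$ is of \emph{Kac type} if its Haar state is tracial. Two compact quantum groups are \emph{monoidally equivalent} if their representation categories are unitarily monoidally equivalent.

For a matrix $M$, let $M^{(1)}$ and $M^{(2)}$ have entries $m_{ij}\otimes1$ and $1\otimes m_{ij}$. Write $V$ and $W$ for the generating unitaries of $\cO(G_X)=\cO(G_X,G_X)$ and $\cO(G_Y)=\cO(G_Y,G_Y)$. The \emph{quantum automorphism group} $G_X$ is the compact quantum group with coproduct $V\mapsto V^{(1)}V^{(2)}$ and counit $V\mapsto\iota$. Its intertwiner spaces are $\Mor(V_k,V_l)=\{S:V_lS=SV_k\}$. When $X=Y$, applying the counit shows that $\theta$ is the identity. In that case $\omega$ is the Haar state $h_X$, which is therefore faithful by Theorem \ref{th.state}.

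By Lemma \ref{le.pres}, a unitary matrix over a $*$-algebra that satisfies the elementary relations is the image of $U$ under an algebra homomorphism. This homomorphism preserves the involution, since $U^*=U^{-1}$. In particular there are $*$-homomorphisms
\[
\alpha:\cA\to\cO(G_Y)\otimes\cA,\quad\alpha(U_k)=W_k^{(1)}U_k^{(2)},\qquad
\beta:\cA\to\cA\otimes\cO(G_X),\quad\beta(U_k)=U_k^{(1)}V_k^{(2)}.
\]
They are commuting coactions, as one sees on $U$. A non-zero $\cA$ is a \emph{bigalois extension} if the maps
\[
\kappa_l(a\otimes b)=\alpha(a)(1\otimes b),\qquad\kappa_r(a\otimes b)=(a\otimes1)\beta(b)
\]
are bijections from $\cA\otimes\cA$ onto $\cO(G_Y)\otimes\cA$ and $\cA\otimes\cO(G_X)$. The state $\omega$ is \emph{bi-invariant} if $(\iota\otimes\omega)\alpha=\omega(\cdot)1$ and $(\omega\otimes\iota)\beta=\omega(\cdot)1$.

\subsection{From quantum isomorphism to monoidal equivalence}

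The inverses of $\kappa_l$ and $\kappa_r$ below are the usual ones \cite{Bi14,BCE}. Lemma \ref{le.pres} lets us write them down without constructing a cogroupoid.

\begin{theorem}\label{th.bigal}
Suppose that $\cA=\cO(G_Y,G_X)\neq0$.
\begin{enumerate}
\item $\cA$ is an $\cO(G_Y)$-$\cO(G_X)$-bigalois extension.
\item $\theta$ is a bijection from $\cM(k,l)=\Mor(V_k,V_l)$ onto $\Mor(W_k,W_l)$, and it induces a monoidal equivalence between $G_X$ and $G_Y$.
\item $\omega$ is bi-invariant. It is tracial if and only if $G_X$ and $G_Y$ are of Kac type.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For elementary $S$ we have $U_lS_X=S_YU_k$ and $U_l^*S_Y=S_XU_k^*$. So Lemma \ref{le.pres}, applied to $(X,X)$ and to $(Y,Y)$, gives linear maps $t:\cO(G_X)\to\cA\otimes\cA$ and $s:\cO(G_Y)\to\cA\otimes\cA$ with
\[
t(V_k)=U_k^{(1)*}U_k^{(2)},\qquad s(W_k)=U_k^{(1)}U_k^{(2)*}.
\]
Put $\lambda_r(a\otimes g)=(a\otimes1)t(g)$. Both $\kappa_r$ and $\lambda_r$ commute with left multiplication by $\cA\otimes1$, and
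\[
\kappa_r\lambda_r(V_k^{(2)})=U_k^{(1)*}U_k^{(1)}V_k^{(2)}=V_k^{(2)},\qquad
\lambda_r\kappa_r(U_k^{(2)})=U_k^{(1)}U_k^{(1)*}U_k^{(2)}=U_k^{(2)} .
\]
Hence they are mutually inverse. Similarly, $\kappa_l$ and $\lambda_l(g\otimes a)=s(g)(1\otimes a)$ commute with right multiplication by $1\otimes\cA$, and $\kappa_l\lambda_l(W_k^{(1)})=W_k^{(1)}$ and $\lambda_l\kappa_l(U_k^{(1)})=U_k^{(1)}$.

(2) Suppose that $U_lS=TU_k$ with $S,T$ scalar. Applying $\beta$ and cancelling $U_l^{(1)}$ gives $V_lS=SV_k$. Applying $\alpha$ and cancelling $U_k^{(2)}$ gives $W_lT=TW_k$.

Conversely, applying $t$ to $V_lS=SV_k$ gives $(U_lSU_k^*)^{(1)}=(U_lSU_k^*)^{(2)}$, which forces $U_lSU_k^*$ to be scalar. Applying $s$ to $W_lT=TW_k$ shows in the same way that $U_l^*TU_k$ is scalar. So $\theta$ is a bijection as claimed, and we know that it preserves composition, adjoints and tensor products. The categories $\Rep(G_X)$ and $\Rep(G_Y)$ arise from the $V_k$ and the $W_k$ by taking direct sums and ranges of projections, so $\theta$ extends to a unitary monoidal equivalence.

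(3) By (2), $F_k$ and $\theta(F_k)$ are the fixed spaces of $V_k$ and $W_k$. The map $\theta$ is unitary between them, since $\theta(\xi)^*\theta(\zeta)=\xi^*\zeta$. Consequently $W_k\Omega_k=\Omega_k=\Omega_kV_k$, which is bi-invariance. Also
\[
\Omega_k^*\Omega_k=h_X(V_k),\qquad\Omega_k\Omega_k^*=h_Y(W_k).
\]
If $\omega$ is tracial, then by \eqref{eq.trace} these two projections commute with $\sigma$. So $h_X$ and $h_Y$ are tracial, again by \eqref{eq.trace}.

Conversely, if $h_X$ and $h_Y$ are tracial, then $\sigma$ preserves $F_k$ and $\theta(F_k)$. So does $\rot$, and thus \eqref{eq.rot} restricts to the polar decomposition of $\rot$ on each of these spaces. The unitary $\theta$ intertwines the two maps $\rot$, hence also their unitary parts $\sigma$. Therefore $\Omega_k\sigma=\sigma\Omega_k$, and $\omega$ is tracial.
\end{proof}

\subsection{From monoidal equivalence to quantum isomorphism}

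In the converse, the graph $Y$ is constructed as in \cite{De07,BCE}. The argument of Lemma \ref{le.functional} then takes the place of Tannaka--Krein duality.

\begin{theorem}\label{th.converse}
Let $X$ be a quantum graph and $G$ a compact quantum group monoidally equivalent to $G_X$. There is a quantum graph $Y$ with $\cO(G_Y,G_X)\neq0$ and $G\cong G_Y$.
\end{theorem}

\begin{proof}
Let the equivalence send $V$ to a unitary representation $\widetilde V$ of $G$ on a Hilbert space $K$. It provides linear bijections $\varphi:\Mor(V_k,V_l)\to\Mor(\widetilde V_k,\widetilde V_l)$ preserving identities, composition, adjoints and tensor products. The entries of the $\widetilde V_k$ span $\cO(G)$.

Put $S_Y=\varphi(S_X)$ for elementary $S$. Every identity among the structure maps of $X$ then holds for $Y$. In particular, $(K,m_Y,\eta_Y)$ is a unital associative algebra, and $m_Y^*=(\iota\otimes m_Y)(R_Y\otimes\iota)$, because $m_X^*x=\sum_ie_i\otimes e_i^\sharp x$. For $y\in K$, the left multiplication $L_y=m_Y(y\otimes\iota)$ therefore has adjoint
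\[
L_y^*=(y^*\otimes\iota)m_Y^*=L_{y^\sharp},\qquad\text{where } y^\sharp:=(y^*\otimes\iota)R_Y .
\]
So $y\mapsto L_y$ identifies $K$ with a C$^*$-algebra $\cO(Y)\subseteq B(K)$. The functional $\psi_Y=\eta_Y^*$ satisfies $\psi_Y(1)=1$ and $\psi_Y(y^\sharp z)=\langle y,z\rangle$. Thus $K=L^2(Y)$, and $Y=(\cO(Y),\psi_Y,A_Y)$ is a quantum graph.

Let $P_k$ be the orthogonal projection onto $\Mor(1,V_k)$, and put $z_k\xi=\varphi(P_k\xi)$. As in Lemma \ref{le.functional}, $P_lS_X=S_XP_k$ for elementary $S$, and hence $z_lS_X=S_Yz_k$. Lemma \ref{le.pres} gives a linear functional on $\cO(G_Y,G_X)$ with value $z_0=1$ at the unit. So this algebra is non-zero.

Finally, $\widetilde V$ satisfies the elementary relations for $(Y,Y)$. Thus $W\mapsto\widetilde V$ defines a surjective Hopf $*$-algebra map $\pi:\cO(G_Y)\to\cO(G)$, and $\Mor(1,W_k)\subseteq\Mor(1,\widetilde V_k)$. Both spaces have the dimension of $\Mor(1,V_k)$, the first by Theorem \ref{th.bigal}(2) and the second by $\varphi$. They are therefore equal, which means that the Haar state $h$ of $G$ satisfies $h\circ\pi=h_Y$. Since $h_Y$ is faithful, $\pi$ is injective.
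\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRSSV} A.~Atserias, L.~Man\v{c}inska, D.~E. Roberson, R.~\v{S}\'amal, S.~Severini and A.~Varvitsiotis. Quantum and non-signalling graph isomorphisms. \emph{J. Combin. Theory Ser. B} 136 (2019), 289--328.

\bibitem{BC} T.~Banica and B.~Collins. Integration over compact quantum groups. \emph{Publ. Res. Inst. Math. Sci.} 43 (2007), 277--302.

\bibitem{Bi99} J.~Bichon. Galois extension for a compact quantum group. arXiv:math/9902031.

\bibitem{Bi14} J.~Bichon. Hopf-Galois objects and cogroupoids. \emph{Rev. Un. Mat. Argentina} 55 (2014), 11--69.

\bibitem{BDV} J.~Bichon, A.~De Rijdt and S.~Vaes. Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups. \emph{Comm. Math. Phys.} 262 (2006), 703--728.

\bibitem{BCE} M.~Brannan, A.~Chirvasitu, K.~Eifler, S.~Harris, V.~Paulsen, X.~Su and M.~Wasilewski. Bigalois extensions and the graph isomorphism game. \emph{Comm. Math. Phys.} 375 (2020), 1777--1809. arXiv:1812.11474.

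\bibitem{De07} A.~De Rijdt. \emph{Monoidal equivalence of compact quantum groups}. PhD thesis, KU Leuven, 2007.

\bibitem{DK} M.~S. Dijkhuizen and T.~H. Koornwinder. CQG algebras: a direct algebraic approach to compact quantum groups. \emph{Lett. Math. Phys.} 32 (1994), 315--330.

\bibitem{HMPS} J.~W. Helton, K.~P. Meyer, V.~I. Paulsen and M.~Satriano. Algebras, synchronous games, and chromatic numbers of graphs. \emph{New York J. Math.} 25 (2019), 328--361.

\bibitem{KRSZ} P.~N. Kar, D.~E. Roberson, T.~Seppelt and P.~Zeman. NPA hierarchy for quantum isomorphism and homomorphism indistinguishability. \emph{Quantum} 10 (2026), 1989. arXiv:2407.10635.

\bibitem{LMR} M.~Lupini, L.~Man\v{c}inska and D.~E. Roberson. Nonlocal games and quantum permutation groups. \emph{J. Funct. Anal.} 279 (2020), 108592.

\bibitem{Mal} S.~Malacarne. Woronowicz's Tannaka-Krein duality and free orthogonal quantum groups. arXiv:1602.04807.

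\bibitem{MR} L.~Man\v{c}inska and D.~E. Roberson. Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs. In \emph{Proc. 61st IEEE Symposium on Foundations of Computer Science} (2020), 661--672.

\bibitem{MRV} B.~Musto, D.~Reutter and D.~Verdon. A compositional approach to quantum functions. \emph{J. Math. Phys.} 59 (2018), 081706.

\bibitem{NT} S.~Neshveyev and L.~Tuset. \emph{Compact quantum groups and their representation categories}. Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{PSSTW} V.~I. Paulsen, S.~Severini, D.~Stahlke, I.~G. Todorov and A.~Winter. Estimating quantum chromatic numbers. \emph{J. Funct. Anal.} 270 (2016), 2188--2222.

\bibitem{RV} L.~Rollier and S.~Vaes. Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups. arXiv:2209.03770.

\bibitem{Wo88} S.~L. Woronowicz. Tannaka-Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups. \emph{Invent. Math.} 93 (1988), 35--76.

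\end{thebibliography}

\end{document}
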